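\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Resonant cyclotron acceleration by a travelling wave\\
and finiteness of the stochastic web}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider a charged particle in a uniform magnetic field and an
electrostatic wave travelling across it. For a sinusoidal wave at a
cyclotron harmonic, first-order averaging gives an infinite net of
separatrices. This is the skeleton of the stochastic web, which is
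commonly regarded as a channel for unlimited energy gain. We prove that
the channel is blocked. For every amplitude and every frequency, the
gyroradius of each trajectory varies by at most a constant over all time.
For a generic waveform at a cyclotron harmonic we decide the question by
the sign of an explicit number. For one sign all trajectories are bounded.
For the other, some particles are accelerated forever, however weak the
wave, and their gyroradius grows like $t^{2/5}$. The sinusoid lies on the
border between the two cases.
\end{abstract}

\section{Introduction}

Let a nonrelativistic charged particle gyrate in the plane perpendicular
to a constant magnetic field, and let an electrostatic wave run along the
$x$-axis. The $x$-coordinate of the guiding center is conserved. We take
it as the origin, and choose units in which the cyclotron frequency and
the wave number equal one. The motion is then governed by
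\begin{equation}\label{eq:main}
 \ddot x+x=-\epsilon f'(x-\nu t),\qquad
 H(x,p,t)=\tfrac12(p^2+x^2)+\epsilon f(x-\nu t).
\end{equation}
Here $\nu>0$, and the waveform $f$ is a real trigonometric polynomial with
zero mean. We ask whether the gyroradius $\varrho=\sqrt{x^2+\dot x^2}$ can
be unbounded.

The case $f=\cos$ is a standard model of stochastic plasma heating
\cite{FMIT,Karney}. For integer $\nu$ its first-order averaged Hamiltonian
is proportional to $J_\nu(\varrho)\cos\sigma$, where $\sigma$ is the phase
of the wave relative to the gyration. The zero set of this function is a
connected, unbounded net of separatrices. Chernikov, Sagdeev, Usikov,
Zakharov and Zaslavsky \cite{CSUZZ,ZSUC} argued that the neglected terms
thicken the net into a \emph{stochastic web}. Its width decreases
exponentially with the radius, but it would let an arbitrarily weak wave
carry particles to arbitrarily high energy, in analogy with Arnold
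diffusion. The same equation and the same picture are used for electron
transport in superlattices \cite{Fromhold,Soskin}.

As far as we know, it has never been decided whether this equation has an
unbounded solution. It is an instance of Littlewood's boundedness problem,
but the usual tools do not apply. Proofs of boundedness such as
\cite{Levi,Ortega96,Ortega99} start from a leading term with closed level
curves around the origin and a twist. Proofs of unboundedness such as
\cite{AO} start from a direction of steady drift. The function
$J_\nu(\varrho)\cos\sigma$ provides neither. For the related resonant
impact oscillator, which describes outer billiards, see
\cite{Boyland,Sorrentino}.

Our approach is taken from the work of Asch, Kalvoda and
\v{S}\v{t}ov\'\i\v{c}ek \cite{AKS} on a cyclotron orbit driven by an
oscillating flux tube (the quantum version is in \cite{KS}). They observe
that at high energy the resonant force acts as a sequence of kicks, and
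they read off acceleration from the topology of the level curves of the
averaged Hamiltonian. In their model that Hamiltonian is harmonic on a
disk, so its level curves cannot close up and must run to infinity. We
apply this criterion in both directions and transfer its conclusions to
the exact equation.

The outcome can be described qualitatively as follows. A fast particle
interacts with the wave twice per revolution, when its velocity matches
the phase velocity \cite{Karney}. If the two kicks are suitably
unbalanced, the averaged Hamiltonian has a level curve spiralling to
infinity, and a true trajectory follows it. For a sinusoid they balance
exactly at first order, which is why the web appears. At second order,
however, the particle is displaced during the kick itself. This gives the
saddles at radius $\varrho$ an energy proportional to
$\epsilon^2\varrho^{-3/2}$. Different rings of the web thus lie on
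different levels, and closed level curves around the origin appear between
them. The mismatch is only polynomially small, while the error of
averaging is smaller than any power. Some of these curves therefore
survive as invariant curves.

Several ingredients are classical. The exchange of time and angle is used
as in \cite{Levi}, the averaging scheme is that of \cite{Neishtadt}, and
invariant curves near separatrices are a familiar subject \cite{TZ}.
Formal second-order averaging of \eqref{eq:main} off resonance appears in
\cite{BRB}. Apart from standard asymptotics, the only result we quote is
Moser's small twist theorem.

Section~\ref{sec:results} contains all statements.
Section~\ref{sec:derivation} derives the Hamiltonian with the gyrophase as
time, and Section~\ref{sec:averaging} carries out the averaging. Invariant
curves are constructed in Section~\ref{sec:curves}. The two main theorems
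are proved in Section~\ref{sec:proofs}.

\section{Main results}\label{sec:results}

\subsection{The Hamiltonian}

We fix $f$, $\nu$ and an arbitrary $\epsilon_0>0$, and let
$0<|\epsilon|\le\epsilon_0$. Constants are independent of $\epsilon$ unless
we say otherwise. We write $\T=\mathbb R/2\pi\mathbb Z$.

Put $x=\sqrt{2I}\sin\vartheta$ and $p=\sqrt{2I}\cos\vartheta$. At high
energy the gyrophase $\vartheta$ increases monotonically and can serve as
time. Let $E$ be the value of $H$, and set
\[
 r=\sqrt{2E},\qquad \sigma=\nu(t-\vartheta),\qquad
 \phi=r\sin\vartheta-\nu\vartheta-\sigma .
\]
Then $I=E+U$, where $U=U_\vartheta(\sigma,E)$ is determined by
\begin{equation}\label{eq:U}
 U=-\epsilon f\bigl(\sqrt{r^2+2U}\,\sin\vartheta-\nu\vartheta-\sigma\bigr).
\end{equation}
The equations of motion become
\begin{equation}\label{eq:motion}
 \frac{\dd\sigma}{\dd\vartheta}=\nu\,\partial_EU,\qquad
 \frac{\dd E}{\dd\vartheta}=-\nu\,\partial_\sigma U ,
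\end{equation}
and $\varrho=r+O(1/r)$.

Let $T=4\pi$ if $2\nu$ is an odd integer, and $T=2\pi$ otherwise. Denote by
$\Phi$ the flow map of \eqref{eq:motion} from $\vartheta=0$ to
$\vartheta=T$. The return map to the section $\vartheta\in T\mathbb Z$ is
\[
 P=\Theta\circ\Phi,\qquad \Theta(\sigma,E)=(\sigma+\nu T,E).
\]
It is an exact symplectic map of the cylinder $\sigma\in\T$, $r\gg1$. If
$2\nu\in\mathbb N$, then $P=\Phi$. A simple closed curve in the cylinder is
called \emph{essential} if it is not contractible.

All asymptotic formulas below hold as $\Re r\to\infty$, uniformly for
$\Im\sigma$ and $\Im r$ in any fixed bounded set. By Cauchy's estimates
they may be differentiated in $\sigma$ and $r$.

\subsection{The averaged Hamiltonian and its level curves}

With $\{u,v\}=\partial_\sigma u\,\partial_Ev-\partial_Eu\,\partial_\sigma v$,
define
\begin{equation}\label{eq:H}
 \cH=\int_0^TU_\vartheta\,\dd\vartheta
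 +\frac\nu2\iint_{0<\vartheta_1<\vartheta_2<T}
 \{U_{\vartheta_2},U_{\vartheta_1}\}\,\dd\vartheta_1\dd\vartheta_2 .
\end{equation}
For fixed $Q>2$ and large $R$ we use the notation
\[
 y=\frac{E-R^2/2}{R},\qquad \delta=|\epsilon|R^{-3/2},\qquad
 W_R=\{R/2\le r\le QR\}.
\]
We regard $(\sigma,y)$ as canonical coordinates on $W_R$. Note that
$\dd r/\dd y=R/r$ is of order one there.

\begin{proposition}\label{prop:normal}
Let $N\in\mathbb N$. For large $R$ there is a real-analytic function
\[
 \cK=\frac\nu R\Bigl(\cH+O(|\epsilon|^3R^{-3})\Bigr)
\]
on the complex $1$-neighborhood of $W_R$ whose time-one map differs there
from $\Phi$ by $O(\delta^N)$.
\end{proposition}

The two kicks are described by the two half-integrals of
$f=\sum_{k\ne0}\hat f_ke^{ik\phi}$,
\[
 F_\pm(\psi)=\sum_{k\neq0}|k|^{-1/2}\hat f_k\,
 e^{ik\psi\mp i(\pi/4)\sgn k}.
\]

\begin{proposition}\label{prop:kicks}
{\rm(i)} If $\nu\in\mathbb N$, then
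$\cH=-\epsilon\sqrt{2\pi/r}\,\bigl(G_0+O(r^{-1/2})\bigr)$, where
\[
 G_0=F_+(a)+F_-(b),\qquad a=r-\sigma-\frac{\nu\pi}2,\qquad
 b=-r-\sigma-\frac{3\nu\pi}2 .
\]
{\rm(ii)} If $f=\cos$, then for every $\nu>0$
\begin{align}\label{eq:Hcos}
 \cH={}&-\epsilon\int_0^T\cos\phi\,\dd\vartheta
 -\frac{\epsilon^2}{2r}\int_0^T\sin\vartheta\,\sin2\phi\,\dd\vartheta\notag\\
 &-\frac{T\nu\epsilon^2}{2r^2}
 \bigl(\sin(2r+\nu\pi)-\cos(2\sigma+2\nu\pi)\bigr)+O(\epsilon^2r^{-5/2}).
\end{align}
\end{proposition}

The next abstract theorem converts information about level curves into
invariant curves. It has no twist hypothesis, because the twist is
supplied by a saddle.

\begin{theorem}\label{thm:abstract}
Given $C_0,A\ge1$, there exist $N$, $L_0$ and $\delta_0>0$ with the
following property. Let $0<\delta\le\delta_0$, and let $W=\T\times J$ with
an interval $J$ of length at most $\delta^{-A}$. Suppose that
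\begin{enumerate}
\item[\rm(a)] $G$ is real-analytic, $|G|\le C_0$ on the complex
$1$-neighborhood of $W$, and $|\nabla G|+|\det D^2G|\ge1/C_0$ on $W$;
\item[\rm(b)] $\Gamma_\pm\subset W$ are essential curves at distance greater
than $L_0$ from $\partial W$, and
$\min_{\Gamma_+}G-\max_{\Gamma_-}G\ge\delta^A$;
\item[\rm(c)] $\Phi$ is an exact symplectic analytic embedding which, on the
complex $\frac12$-neighborhood of $W$, differs by at most $\delta^N$ from
the time-$\lambda$ map of $G$, where $\delta^A\le|\lambda|\le\delta_0$.
\end{enumerate}
Then $\Phi$ has an invariant essential curve within distance $L_0$ of the
annulus bounded by $\Gamma_+$ and $\Gamma_-$.
\end{theorem}

\subsection{A sinusoidal wave}

If $f=\cos$ and $2\nu\in\mathbb N$, the saddles of $\cH$ are arranged on
rings. The rings do not lie on a common level.

\begin{proposition}\label{prop:saddles}
Let $f=\cos$ and let $k$ be large.

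{\rm(i)} If $\nu\in\mathbb N$, then $\cH$ has two saddles near the ring
$r=r_k=(\nu/2+3/4+k)\pi$. Their values are
\[
 -\sqrt{\pi/2}\;\epsilon^2r_k^{-3/2}+O(\epsilon^2r_k^{-5/2}).
\]

{\rm(ii)} If $2\nu$ is odd, then $\cH$ has four saddles near the ring
$r=r_k=(\nu+1/4+k)\pi/2$. Their values are
\[
 (-1)^k\sqrt2\,\pi\nu\,\epsilon^2r_k^{-2}+O(\epsilon^2r_k^{-5/2}).
\]
\end{proposition}

This leads to our first main result.

\begin{theorem}\label{thm:cos}
For every $\nu>0$ and $\epsilon_0>0$ there is a constant $C$ such that every
solution of
\[
 \ddot x+x=\epsilon\sin(x-\nu t),\qquad|\epsilon|\le\epsilon_0,
\]
satisfies $|\varrho(t)-\varrho(0)|\le C$ for all $t\in\mathbb R$.
\end{theorem}

No arithmetic condition on $\nu$ and no smallness of $\epsilon$ is needed.
The constant $C$ stays bounded as $\epsilon\to0$, so the web does not
become longer in the limit where averaging is most accurate.

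\subsection{A general waveform}

Put
\[
 D(f)=(\max F_++\min F_-)(\min F_++\max F_-).
\]

\begin{theorem}\label{thm:general}
Let $\nu\in\mathbb N$ and $\epsilon\ne0$.

{\rm(i)} If $D(f)>0$ and $F_\pm$ are Morse functions, then all solutions of
\eqref{eq:main} are bounded.

{\rm(ii)} If $D(f)<0$ and $0$ is a regular value of $G_0$, then
\eqref{eq:main} has a solution with $\varrho(t)\sim c\,t^{2/5}$ as
$t\to+\infty$, where $c=c(f,\nu,\epsilon)>0$.

{\rm(iii)} For every $d\ge2$, the hypotheses of either {\rm(i)} or {\rm(ii)}
hold on an open dense set of waveforms of degree at most $d$.
\end{theorem}

{\scshape Remarks.} (i) For $f=\cos\phi+\kappa\sin3\phi$ one has
$F_\pm(\psi\pm\pi/4)=\cos\psi\pm(\kappa/\sqrt3)\cos3\psi$. If
$0<|\kappa|\le1/6$, the only critical points of the right-hand side are $0$
and $\pi$. Hence $0$ is a regular value of $G_0$, and $D(f)=-4\kappa^2/3$.
An arbitrarily small third harmonic thus produces unlimited acceleration.
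For $f=\cos\phi+\kappa\cos2\phi$ with small $\kappa\neq0$, one finds
$D(f)=\kappa^2+O(\kappa^3)$, and all solutions are bounded.

(ii) We do not treat the remaining degenerate waveforms, nor general
waveforms at noninteger $\nu$. Theorem~\ref{thm:cos} is compatible with the
bounded chaotic region created by a strong wave \cite{Karney}. It does not
concern the webs of the $\delta$-kicked oscillator, whose kicks do not
weaken at high energy.

\section{Derivation of the Hamiltonian with the gyrophase as time}
\label{sec:derivation}

In action-angle coordinates,
$H=I+\epsilon f(\sqrt{2I}\sin\vartheta-\nu t)$, and so
$\dot\vartheta=\partial_IH=1+O(I^{-1/2})$. For large $E$ we may solve $H=E$
for $I$. Implicit differentiation gives $\dd t/\dd\vartheta=\partial_EI$ and
$\dd E/\dd\vartheta=-\partial_tI$, which is \eqref{eq:motion}.

The right-hand side of \eqref{eq:U} is a contraction of a disk
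$|U|\le C|\epsilon|$, with Lipschitz constant $O(1/r)$. Hence $U$ is
holomorphic in $(\sigma,r)$, and $U=O(\epsilon)$. Expanding the square root
gives $U=-\epsilon f(\phi+r^{-1}U\sin\vartheta)+O(\epsilon^3r^{-3})$.
Iterating this equation, we obtain
\begin{equation}\label{eq:Uexp}
 U=-\epsilon f(\phi)+\frac{\epsilon^2\sin\vartheta}{2r}(f^2)'(\phi)
 -\frac{\epsilon^3\sin^2\vartheta}{6r^2}(f^3)''(\phi)+O(\epsilon^3r^{-3}).
\end{equation}
Each of $f$, $(f^2)'$ and $(f^3)''$ is a trigonometric polynomial with zero
mean.

\begin{lemma}\label{lem:phase}
Let $k\ne0$ be an integer and let $u$ be smooth on $[0,T]$. The integral of
$ue^{ik\phi}$ over any subinterval is $O(r^{-1/2})$. Moreover, with
$\theta_j=(j+\frac12)\pi$,
\[
 \int_{j\pi}^{(j+1)\pi}ue^{ik\phi}\,\dd\vartheta
 =\sqrt{\frac{2\pi}{|k|r}}\;u(\theta_j)\,
 e^{ik\phi(\theta_j)-i(-1)^j(\pi/4)\sgn k}+O(r^{-1}).
\]
\end{lemma}

\begin{proof}
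The integrand is $e^{ik(\Re r)\sin\vartheta}$ times a function with bounded
derivatives in $\vartheta$. The phase $\sin\vartheta$ has nondegenerate
critical points at the $\theta_j$. Apply van der Corput's lemma and the
method of stationary phase. The endpoints contribute $O(r^{-1})$.
\end{proof}

Put $V=U+\epsilon f(\phi)$. By \eqref{eq:Uexp} and the lemma, uniformly for
$0\le\vartheta\le T$,
\begin{equation}\label{eq:prim}
 \int_0^\vartheta U=O(\epsilon r^{-1/2}),\qquad V=O(\epsilon^2r^{-1}),\qquad
 \int_0^\vartheta V=O(\epsilon^2r^{-3/2}).
\end{equation}

\section{Details on the averaging and the proofs}\label{sec:averaging}

\subsection{Elimination of the gyrophase}

In this subsection brackets refer to the coordinates $(\sigma,y)$.

\begin{lemma}\label{lem:average}
Let $K_\vartheta(\sigma,y)$ be piecewise continuous in $\vartheta\in[0,T]$
and real-analytic on a complex neighborhood of fixed width of $\T\times J$.
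Suppose that $K=O(\mu)$ and $\int_0^\vartheta K=O(\delta)$ there, where
$\delta\le\mu$ and $\mu$ is small. Then, for each $N$ and on any narrower
neighborhood, the flow map of $K$ over $[0,T]$ differs by $O(\delta^N)$ from
the time-one map of a real-analytic Hamiltonian
\[
 \cK=\int_0^TK_\vartheta\,\dd\vartheta
 +\frac12\iint_{\vartheta_1<\vartheta_2}\{K_{\vartheta_2},K_{\vartheta_1}\}
 \,\dd\vartheta_1\dd\vartheta_2+O(\mu\delta^2).
\]
The constants do not depend on the interval $J$.
\end{lemma}

\begin{proof}
Let $\bar K$ be the mean of $K$ over $[0,T]$, and put
$\chi=\int_0^\vartheta(K-\bar K)=O(\delta)$. Change variables by the
time-one map $\Psi^1$ of the flow $\Psi^s$ of $\chi$, at each fixed
$\vartheta$. This change is the identity for $\vartheta=0$ and
$\vartheta=T$, so it does not affect the flow map. By Cauchy's estimates,
the new Hamiltonian is
\[
 K'=K\circ\Psi^1-\int_0^1(K-\bar K)\circ\Psi^s\,\dd s
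 =\bar K+\tfrac12\{K+\bar K,\chi\}+O(\mu\delta^2).
\]
Insert $\chi=\int_0^\vartheta K-\vartheta\bar K$ and integrate over $[0,T]$.
The bracket terms containing $\bar K$ add up to
$\frac12\{\bar K,T^2\bar K\}=0$. Hence $\int_0^TK'$ has the form claimed for
$\cK$.

The mean of $K'$ is $O(\delta)$, and its oscillating part is
$O(\mu\delta)$. Suppose that a Hamiltonian has mean $O(\delta)$ and
oscillating part $O(\beta)$, with $\beta\le\delta$. The same step replaces
it by its mean plus $O(\delta\beta)$. After $N$ further steps the
oscillating part is therefore $O(\delta^N)$, and the mean has changed by
$O(\mu\delta^2)$ in total. Let $\cK$ be $T$ times the final mean.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:normal}]
In the coordinates $(\sigma,y)$, system \eqref{eq:motion} has the
Hamiltonian $K=\nu U/R$. By \eqref{eq:prim}, Lemma~\ref{lem:average} applies
with $\mu=|\epsilon|/R$ and $\delta=|\epsilon|R^{-3/2}$. Here
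$\mu\delta^2=|\epsilon|^3R^{-4}$, and the two explicit terms of $\cK$ add up
to $\nu\cH/R$.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:kicks} and
Proposition~\ref{prop:saddles}}

\begin{proof}[Proof of Proposition~\ref{prop:kicks}]
The bracket in \eqref{eq:H} carries a factor $1/r$, because
$\partial_E=r^{-1}\partial_r$. Integrating first in $\vartheta_1$ and using
\eqref{eq:prim}, we see that the double integral is
$O(\epsilon^2r^{-3/2})$. Part (i) now follows from \eqref{eq:prim} and
Lemma~\ref{lem:phase}, since $\phi(\theta_0)=a$ and $\phi(\theta_1)=b$.

Let $f=\cos$. By \eqref{eq:Uexp} and Lemma~\ref{lem:phase}, $\int_0^TU$
equals the first line of \eqref{eq:Hcos} up to $O(\epsilon^3r^{-5/2})$. In
the double integral write $U=-\epsilon\cos\phi+V$. The terms containing $V$
are $O(\epsilon^3r^{-5/2})$, as one sees by integrating first in the
variable of $V$. The remaining term contributes
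$\nu\epsilon^2\mathcal B/(2r)$ to $\cH$, where
\[
 \mathcal B=\iint_{\vartheta_1<\vartheta_2}(\sin\vartheta_2-\sin\vartheta_1)
 \sin\phi(\vartheta_1)\sin\phi(\vartheta_2)\,\dd\vartheta_1\dd\vartheta_2 .
\]
We split $[0,T]$ into the half-periods $[j\pi,(j+1)\pi]$.

Suppose first that both variables lie in $[0,\pi]$; the other half-periods
are treated in the same way. Write $1-\sin\vartheta=u(\vartheta)\cos\vartheta$
with the smooth function $u=\cos\vartheta/(1+\sin\vartheta)$. The
contribution to $\mathcal B$ is then a difference of two integrals
$\int_0^\pi uZ\cos\vartheta\,\sin\phi\,\dd\vartheta$. In each of them
$Z'=\pm\sin\phi$ and $Z=O(r^{-1/2})$. Since
$r\cos\vartheta\,\sin\phi=-(\cos\phi)'+\nu\sin\phi$, integration by parts
turns each integral into
\[
 \pm\frac1{2r}\int_0^\pi u\sin2\phi\,\dd\vartheta+O(r^{-3/2})=O(r^{-3/2}).
\]

If the variables lie in different half-periods, the integrals factorize.
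Put $\psi_j=(-1)^j(r-\pi/4)-\nu\theta_j-\sigma$. Lemma~\ref{lem:phase} gives
\[
 \mathcal B=\frac{2\pi}r\sum_{0\le i<j<T/\pi}\bigl((-1)^j-(-1)^i\bigr)
 \sin\psi_i\sin\psi_j+O(r^{-3/2}).
\]
For $T=2\pi$ the sum is $-2\sin\psi_0\sin\psi_1$. For $T=4\pi$ we have
$\sin\psi_{j+2}=-\sin\psi_j$, and the sum is $-4\sin\psi_0\sin\psi_1$. Thus
$\mathcal B=-(2T/r)\sin\psi_0\sin\psi_1+O(r^{-3/2})$ in both cases. Finally,
\[
 2\sin\psi_0\sin\psi_1=\sin(2r+\nu\pi)-\cos(2\sigma+2\nu\pi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:saddles}]
If $2\nu\in\mathbb N$, then
$\int_0^T\cos2\phi\,\dd\vartheta=TJ_{2\nu}(2r)\cos2\sigma$. Differentiation
in $r$ shows that the second term of \eqref{eq:Hcos} equals
\begin{equation}\label{eq:second}
 \frac{T\epsilon^2}{2r}J_{2\nu}'(2r)\cos2\sigma
 =-\frac{T\epsilon^2}{2\sqrt\pi\,r^{3/2}}
 \Bigl(\sin\bigl(2r-\nu\pi-\tfrac\pi4\bigr)+O(r^{-1})\Bigr)\cos2\sigma .
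\end{equation}
We also use an elementary fact. Let a function with a uniformly
nondegenerate critical point be perturbed by a function of $C^2$ size $h$.
Then the critical value changes by the value of the perturbation at the old
critical point, up to $O(h^2)$.

(i) The first term of \eqref{eq:Hcos} is
\begin{equation}\label{eq:first}
 -2\pi\epsilon J_\nu(r)\cos\sigma=-2\epsilon\sqrt{2\pi/r}\,
 \Bigl(\cos\bigl(r-\tfrac{\nu\pi}2-\tfrac\pi4\bigr)+O(r^{-1})\Bigr)\cos\sigma .
\end{equation}
Its saddles lie at $\sigma=\pm\pi/2$, $r=r_k+O(1/r_k)$, and it vanishes
there. At these points $\cos2\sigma=-1$, and
$2r-\nu\pi-\pi/4\equiv5\pi/4+O(1/r_k)$ modulo $2\pi$. So \eqref{eq:second}
equals $-\sqrt{\pi/2}\,\epsilon^2r_k^{-3/2}+O(\epsilon^2r_k^{-5/2})$. The
third term of \eqref{eq:Hcos} is $O(\epsilon^2r_k^{-3})$ there, because
$\sin(2r_k+\nu\pi)=-1=\cos2\sigma$. After division by $\epsilon r_k^{-1/2}$
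the perturbation has size $h=O(\epsilon/r_k)$. The quadratic error in $\cH$
is therefore $O(\epsilon^3r_k^{-5/2})$.

(ii) Now the first term vanishes identically, since $\cos\phi$ changes sign
under $\vartheta\mapsto\vartheta+2\pi$. The leading term is
\eqref{eq:second}. Its saddles lie at $\cos2\sigma=0$, $r=r_k+O(1/r_k)$, and
it vanishes there. Since $\sin(2r_k+\nu\pi)=-(-1)^k/\sqrt2$, the third term
has the stated value at these points. After division by
$\epsilon^2r_k^{-3/2}$ we have $h=O(r_k^{-1/2})$, so the quadratic error is
$O(\epsilon^2r_k^{-5/2})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:abstract}}\label{sec:curves}

We use Moser's small twist theorem \cite{Moser} in the following form; see
also \cite{Ortega96,Ortega99}.

\begin{theorem}[Moser]\label{thm:Moser}
There are $\ell\in\mathbb N$ and $\kappa_0>0$ with the following property.
Let $\alpha_0\in\mathbb R$ and $0<\mu\le1$, and let
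\[
 (\alpha,s)\mapsto\bigl(\alpha+\alpha_0+\mu(s+u(\alpha,s)),\
 s+\mu v(\alpha,s)\bigr)
\]
be an embedding of $\T\times[-1,1]$ under which every essential curve meets
its image. If $\|u\|_{C^\ell}+\|v\|_{C^\ell}\le\kappa_0$, then the map has
an invariant essential curve.
\end{theorem}

Exact symplectic maps have the required intersection property, and the
property is preserved by changes of coordinates.

In the rest of this section $c$ and $C$ depend only on $C_0$ and $A$. By
(a), the critical points of $G$ are uniformly nondegenerate and uniformly
separated. There are at most $C\delta^{-A}$ of them, and we denote their
values by $e_i$. They have disjoint analytic Morse charts of a fixed size,
with uniform bounds. Near a saddle, $G=e_i+\xi\eta$ on a box
$|\xi|,|\eta|\le\rho_0$. Outside the half-size charts, $|\nabla G|\ge c$.

\smallskip
\emph{Step 1: a family of essential level curves.} Choose $e_*$ between
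$\max_{\Gamma_-}G$ and $\min_{\Gamma_+}G$, at distance at least
$\delta^{2A+1}$ from all $e_i$. The level set $\{G=e_*\}$ separates
$\Gamma_+$ from $\Gamma_-$, so it has an essential component $\gamma_{e_*}$
between them. Transporting this component by the field
$\nabla G/|\nabla G|^2$, we get essential level curves $\gamma_e$ for $e$ in
a maximal interval $[e_*,e^*)$.

Gradient lines of $G$ have length at most $C$. Indeed, outside the half-size
charts their length is bounded because $|\nabla G|\ge c$ and $|G|\le C_0$.
Consequently they visit only boundedly many charts. Within one chart their
length is bounded because $|\nabla G|\ge c|G-e_i|^{1/2}$. We take $L_0$
larger than this bound plus one.

The curves $\gamma_e$ thus stay inside $W$, and the family can end only by
running into a critical point with value $e^*$. This point is a saddle,
since level curves near an extremum are contractible. In particular
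$e^*-e_*\ge\delta^{2A+1}$.

\smallskip
\emph{Step 2: the twist.} Put $B=3A+2$ and $e_0=e^*-\delta^B$. Cut
$\gamma_{e_0}$ into at most $C\delta^{-A}$ arcs of two kinds. The first are
the branches of hyperbolas crossing those saddle boxes whose half-size box
is met by the curve. The second are regular arcs, of bounded length, on
which $|\nabla G|\ge c$. The same transversals cut $\gamma_e$ for
$|e-e_0|\le\delta^{B+1}$.

The transit time along a regular arc has bounded derivatives in $e$. For a
branch, put $h=e-e_i$ and write the area form as $w\,\dd\xi\,\dd\eta$, where
$|w|\ge c$. Expanding $w$ in its Taylor series, we find the transit time
\[
 \tau=\int_{|h|/\rho_0}^{\rho_0}|w(\pm\xi,\pm h/\xi)|\,\frac{\dd\xi}{\xi}
 =-w_1(h)\log|h|+w_2(h).
\]
Here $w_1$ and $w_2$ are analytic with uniform bounds, and
$w_1(0)=|w(0,0)|$. Hence
\begin{equation}\label{eq:tau}
 \frac{\dd\tau}{\dd e}=\frac{|w(0,0)|}{e_i-e}+O\bigl(|\log|e-e_i||\bigr).
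\end{equation}

Suppose that $\gamma_{e_0}$ contains a branch in the box of a saddle with
value $e_i$. By continuity, $\gamma_e$ contains the corresponding branch for
all $e\in[e_*,e^*)$ between $e_0$ and $e_i$. These branches converge to the
saddle as $e\to e_i$, so $e_i\notin[e_*,e^*)$. Therefore either $e_i\ge e^*$,
or $e_i\le e_*-\delta^{2A+1}$. In the first case the leading term of
\eqref{eq:tau} is positive. In the second it is $O(\delta^{-2A-1})$. By the
same continuity argument, one of the branches belongs to the saddle that
ends the family, and for it $e_i-e_0=\delta^B$. The period $\Pi(e)$ of
$\gamma_e$ thus satisfies, for small $\delta$,
\[
 \Pi'(e_0)\ge c\,\delta^{-B}-C\delta^{-3A-1}\ge1,\qquad
 c\le\Pi(e_0)\le\delta^{-A-1}.
\]
For the frequency $\omega=2\pi/\Pi$ this gives
$|\omega'(e_0)|\ge\delta^{2A+2}$.

\smallskip
\emph{Step 3: reduction to a small twist map.} Along each arc, the energy
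$e$ and the time elapsed since the initial transversal form an
area-preserving chart. The transit times are $O(|\log\delta|)$. By Gronwall's
inequality, the derivatives of these charts and of their inverses, up to
order $\ell+2$, are bounded by a fixed power of $1/\delta$. The time
measured around the whole curve differs from these local times by sums of at
most $C\delta^{-A}$ transit times.

Let $\alpha\in\T$ be this global time multiplied by $\omega(e)$. It follows
that on $|e-e_0|\le\delta^{B+1}$ the chart $(\alpha,e)$, its inverse and
$\omega$ have $C^{\ell+2}$ norms at most $\delta^{-M}$, where $M=M(C_0,A)$.

Put $e=e_0\pm\beta s$ with $\beta=\delta^{M+2A+B+3}$. For the appropriate
sign, the time-$\lambda$ map of $G$ becomes
\[
 (\alpha,s)\mapsto\bigl(\alpha+\lambda\omega(e_0)+\mu(s+O(\delta)),\,s\bigr),
 \qquad\mu=|\lambda\beta\omega'(e_0)|\le1,
\]
with the error measured in $C^\ell$. The number $\mu$ is bounded below by a
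fixed power of $\delta$. By (c) and Cauchy's estimates, $\Phi$ differs from
this map by $O(\delta^{N-M'})$ in $C^\ell$, where $M'$ does not depend on
$N$. We choose $N$ so large that this difference is $O(\mu\delta)$.
Theorem~\ref{thm:Moser} then gives the invariant curve. \qed

\section{Proofs of Theorem~\ref{thm:cos} and Theorem~\ref{thm:general}}
\label{sec:proofs}

The map $P$ is injective and changes $r$ by $o(1)$. It therefore preserves
each side of an invariant essential curve lying in a region
$r_-\le r\le r_+$, with $r_-$ large. Moreover, $\dot\varrho$ and the time
between returns are bounded. Such a curve thus prevents every solution from
passing between the regions $\varrho\le r_--C$ and $\varrho\ge r_++C$.

\begin{proof}[Proof of Theorem~\ref{thm:cos}]
The case $\epsilon=0$ is trivial. Otherwise it suffices to find an invariant
essential curve in $|r-R|\le C$ for all large $R$ in an arithmetic
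progression, uniformly in $\epsilon$.

\smallskip
\emph{The case $2\nu\in\mathbb N$.} Take $R=r_k$ and $Q=3$. If
$\nu\in\mathbb N$, put $j=1$ and $\lambda=\epsilon R^{-3/2}$. If $2\nu$ is
odd, put $j=2$ and $\lambda=\epsilon^2R^{-5/2}$. Let $G=\cK/\lambda$. By
\eqref{eq:first} and \eqref{eq:second}, $G$ equals
$\sin(j(r-r_k))\cos(j\sigma)$ times a slowly varying nonzero amplitude of
order one, up to $O(R^{-1/2})$. So hypothesis (a) of
Theorem~\ref{thm:abstract} holds on $W_R$, with $C_0$ independent of $N$ once
$R$ is large. Hypothesis (c) holds with $A=2$ by
Proposition~\ref{prop:normal}.

We compare the saddles on the rings $k$ and $k+m$. For integer $\nu$,
Proposition~\ref{prop:saddles}(i) shows that the values of $\cH$ at the
saddles of ring $k+m$ exceed those of ring $k$ by at least
$(cm-C)\epsilon^2R^{-5/2}$, where $c$ and $C$ do not depend on $m$. We fix
$m\ge3$ with $cm>C+1$. For odd $2\nu$ we take $m=3$. By
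Proposition~\ref{prop:saddles}(ii), the two sets of values are then separated
by $c\epsilon^2R^{-2}$. In both cases the error $O(|\epsilon|^3R^{-3})$ of
Proposition~\ref{prop:normal} is negligible. Hence all saddle values of $G$
on one ring exceed all those on the other by at least $\delta^2$.

On the ring with the larger values, join each two consecutive saddles by
straight segments, in the coordinates $(\sigma,r)$, to the center of the
adjacent cell in which $G>0$. This gives an essential polygon $\Gamma_+$. On
each of its segments $G$ is at least its value at the saddle. Indeed, near
the saddle the second derivative of $G$ along the segment is positive, and
away from it $G\ge c$. On the other ring construct $\Gamma_-$ in the same
way, using the cells in which $G<0$. This verifies (b), and
Theorem~\ref{thm:abstract} gives the required curve.

\smallskip
\emph{The case $2\nu\notin\mathbb N$.} Take $R\in\pi\mathbb N$ and
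$|y|\le1$, so that $r=R+y+O(1/R)$. Brackets refer to $(\sigma,y)$. By
\eqref{eq:Hcos},
\[
 \cK=K_1+K_2+O(\epsilon^2R^{-7/2}),\qquad
 K_1=\Re\bigl(q(y)e^{-i\sigma}\bigr)=O(\delta).
\]
The term $K_2=O(\epsilon^2R^{-5/2})$ contains only the harmonics $0$ and
$\pm2$ in $\sigma$. By \eqref{eq:Hcos} and Lemma~\ref{lem:phase}, its mean
$\langle K_2\rangle$ and the coefficient $q$ satisfy
\[
 \langle K_2\rangle=-\Lambda\bigl(\sin(2y+\nu\pi)+O(R^{-1})\bigr),\qquad
 |q|^2=4\Lambda\bigl(1+\sin(2y+\nu\pi)+O(R^{-1/2})\bigr),
\]
where $\Lambda=\pi\nu^2\epsilon^2R^{-3}$.

Since $2\nu\notin\mathbb N$, the equation $\chi\circ\Theta-\chi=K$ is solvable
for the harmonics $\pm1$ and $\pm2$. Let $\chi_1$ solve it for $K_1$. Let
$\chi_2$ solve it for the second harmonic of $K_2+\frac12\{K_1,\chi_1\}$. Put
$\chi=\chi_1+\chi_2$, and conjugate $P$ by the time-one map of $\chi$. Up to
$O(\delta^N)$, the result is $\Theta$ preceded by the time-one maps of
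$\chi$, $\cK$ and $-\chi\circ\Theta$, applied in this order. By
Lemma~\ref{lem:average}, applied on an interval of length three, these maps
combine up to $O(\delta^N)$ into the time-one map of
\[
 \cK'=\bigl\langle K_2+\tfrac12\{K_1,\chi_1\}\bigr\rangle
 +O(\epsilon^2R^{-7/2}).
\]
From $\chi_1=\Re\bigl(q\,e^{-i\sigma}/(e^{-2\pi i\nu}-1)\bigr)$ one computes
$\langle\frac12\{K_1,\chi_1\}\rangle=-\frac18\cot(\pi\nu)\,\partial_y|q|^2$.
Therefore
\[
 \cK'=-\frac{\Lambda}{\sin\pi\nu}\bigl(\cos2y+O(R^{-1/2})\bigr).
\]
On $|y|\le\pi/12$ use the coordinate $s=\pm2\sin2y$. For the appropriate
sign, the conjugated map has the form required in Theorem~\ref{thm:Moser},
with $\alpha_0=2\pi\nu$, $\mu=\Lambda/|\sin\pi\nu|$ and
$u,v=O(R^{-1/2})$. So it has an invariant essential curve.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $c_1=\max F_++\min F_-$ and $c_2=\min F_++\max F_-$. In this proof
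$\epsilon$ is fixed.

(i) Changing the signs of $f$ and $\epsilon$ if necessary, we may assume
that $c_1,c_2>0$. With $\lambda=-\nu\epsilon\sqrt{2\pi}\,R^{-3/2}$,
Propositions~\ref{prop:normal} and \ref{prop:kicks} give
\[
 G=\cK/\lambda=\sqrt{R/r}\;G_0+O(R^{-1/2})\qquad\text{on }W_R .
\]
Since $F_\pm$ are Morse functions, hypotheses (a) and (c) of
Theorem~\ref{thm:abstract} hold with $A=2$.

We have $G_0\ge c_1$ on the lines $a=\mathrm{const}$ where $F_+$ is maximal,
and $G_0\ge c_2$ on the lines $b=\mathrm{const}$ where $F_-$ is maximal.
Start at an intersection of two such lines near $r=R$. Follow the first kind
of line while $\sigma$ increases by $\pi$, and then the second kind while
$\sigma$ increases by $\pi$ again. This gives an essential curve $\Gamma_+$ on
which $G\ge\min(c_1,c_2)-o(1)$. Let $\Gamma_-=\{r=QR/2\}$, with $Q$ so large
that $G\le\frac12\min(c_1,c_2)$ there. Then (b) holds as well. Thus $W_R$
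contains an invariant essential curve for every large $R$, and all solutions
are bounded.

\smallskip
(ii) Let $X=-\sgn(\epsilon)\,(\partial_rG_0,-\partial_\sigma G_0)$. In the
coordinates $z=(\sigma,r)$, Propositions~\ref{prop:normal} and
\ref{prop:kicks} give
\begin{align}
 P(z)-z&=\nu|\epsilon|\sqrt{2\pi}\;r^{-3/2}\bigl(X(z)+O(r^{-1/2})\bigr),
 \label{eq:step}\\
 \cH(P(z))-\cH(z)&=O(r^{-9/2}).\label{eq:drift}
\end{align}
For \eqref{eq:drift}, note that along the flow of $\cK$ the derivative of
$\cH=O(R^{-1/2})$ is its bracket with $\cK-\nu\cH/R=O(R^{-4})$.

Suppose that $c_1>0>c_2$; in the opposite case exchange $a$ and $b$. On the
torus $(a,b)\in\T^2$, the function $G_0$ is positive on a circle
$a=\mathrm{const}$ where $F_+$ is maximal, and negative on one where $F_+$ is
minimal. These circles bound two annuli. In each annulus the regular level
set $\{G_0=0\}$, oriented by $X$, is homologous to a boundary circle, and the
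orientations in the two annuli are opposite. Since
$r=(a-b)/2+\mathrm{const}$, there is a closed orbit of $X$ in $\{G_0=0\}$
along whose lift $r$ increases by $\pi$ in each period $S$.

Around this lift choose a periodic tube with coordinates $(s,g)$, where
$g=G_0$ and $|g|\le g_0$. We require that $s$ increase by $S$ in each period,
that $Xs=1$ for $g=0$, and that $Xs\ge\frac12$ throughout. Then
$r=\pi s/S+O(1)$. For large $s_0$ let $\mathcal C$ be the part of the tube
where $s\ge s_0$ and $|\cH|\le1/s$. By Proposition~\ref{prop:kicks}(i),
$g=O(s^{-1/2})$ in $\mathcal C$, so $P$ maps $\mathcal C$ into the tube. By
\eqref{eq:step}, one application of $P$ increases $s$ by at least
$cs^{-3/2}$. It therefore decreases $1/s$ by at least $cs^{-7/2}$, which is
much larger than the error in \eqref{eq:drift}. Consequently, points of
$\mathcal C$ with $s\cH=\pm1$ are mapped to points with $\pm s\cH>1$.

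Call an arc in $\mathcal C$ \emph{crossing} if $s\cH$ takes the values $1$
and $-1$ at its ends. The section $s=s_0$ contains a crossing arc, because
$s\cH$ is large and has opposite signs at $g=\pm g_0$. By what we have just
shown, the image of a crossing arc contains a crossing arc. Taking preimages,
we obtain nested compact arcs. The forward orbit $z_n$ of a common point of
these arcs stays in $\mathcal C$.

Along this orbit $s\to\infty$ and $g\to0$. So \eqref{eq:step} gives
\[
 s(z_{n+1})-s(z_n)=\nu|\epsilon|\sqrt{2\pi}\,
 \bigl(\pi s(z_n)/S\bigr)^{-3/2}(1+o(1)).
\]
The $n$th return occurs at time $t=2\pi n(1+o(1))$. Summing, we obtain
\[
 \varrho(t)^{5/2}\sim\frac{5\sqrt{2\pi}\,\nu|\epsilon|}{4S}\;t .
\]

(iii) The maps $f\mapsto F_\pm$ are linear bijections of the space of
waveforms of degree at most $d$. Hence both $F_\pm$ are Morse functions on an
open dense set. On this set each of the finitely many critical values
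$F_+(a_0)+F_-(b_0)$ of $G_0$ is locally a smooth function of $f$. Its
differential is the linear form $f\mapsto F_+(a_0)+F_-(b_0)$. This form
vanishes only if $e^{ik(a_0-b_0)}=-i$ for $k=1$ and $k=2$, which is
impossible. Thus $0$ is a regular value of $G_0$ on an open dense set. On
that set $D(f)\neq0$, because $c_1$ and $c_2$ are critical values of $G_0$.
\end{proof}

\end{document}
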